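\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amssymb,geometry,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\partial_0^\mu}
\newcommand{\ti}{\tau_\infty}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\md}{\mu({\rm d}r)}

\begin{document}
\title[The lifetime of censored subordinators]{The lifetime of censored subordinators:\\ an integral test and a zero--one law}
\author{Claude}
\date{Autonomous unpublished manuscript}
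\subjclass[2020]{60G51, 26A33, 60J76}
\keywords{Censored subordinator, resurrected L\'evy process, censored derivative, integral test, zero--one law}

\begin{abstract}
Du, Toniazzi and Xu showed that the censored decreasing stable process reaches $0$ in finite time. We treat an arbitrary subordinator, in terms of its truncated mean $m$. Integrability of $1/m$ at $0$ always implies that the lifetime is finite and that the censored initial value problem has a unique solution. The condition is also necessary whenever $m$ is doubling, in particular for every non-increasing L\'evy density. Without regularity it is necessary up to a factor $\log(1/x)$, and this factor is optimal. We prove a zero--one law for almost every starting point, and disprove the conjecture of Caballero, Chaumont and Rivero that it holds for every starting point. Finally, we construct two asymptotically equivalent L\'evy measures, of which one gives a finite and the other an infinite lifetime.
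\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A subordinator $S$ with drift $a\ge0$ and L\'evy measure $\mu$ determines a \emph{censored derivative} on the positive half-line,
\begin{equation}\label{eq:der}
\D u(x)=au'(x)+\int_{(0,x)}\big(u(x)-u(x-r)\big)\,\md .
\end{equation}
The Markov process $X$ associated with $-\D$ moves like $x-S$, but ignores each jump that would take it out of $(0,\infty)$. Du, Toniazzi and Xu \cite{DTX} introduced this operator in the $\beta$-stable case. They inverted it by a series, and deduced that $X$ reaches $0$ at a time $\ti$ with finite mean \cite[Theorems 3.2 and 4.2]{DTX}. They left open what happens for other driftless subordinators, and reported numerical evidence that $\ti=\infty$ for the gamma subordinator \cite[Remark 4.4]{DTX}.

The strongest later results known to us rest on the condition
\begin{equation}\label{eq:old}
\limsup_{x\to0}\,U\big([0,x)\big)\,\mu\big([x,\infty)\big)<1,
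\end{equation}
where $U$ is the potential measure of $S$. Berger, Li and Schilling \cite{BLS} (see also \cite{Li}) extended the theory of \cite{DTX} to a class of complete Bernstein functions satisfying \eqref{eq:old}. Caballero, Chaumont and Rivero \cite[Theorem 2 and Corollary 1]{CCR} proved that $\ti<\infty$ if $a>0$, or if \eqref{eq:old} holds with a supremum over all $x>0$. They asked whether this condition can be dropped, and noted that the gamma subordinator escapes their method. They also conjectured \cite[Section 2.3]{CCR} that $\PP_x[\ti<\infty]$ is identically $0$ or identically $1$ for every resurrected L\'evy process that does not drift to $+\infty$. Self-similar processes are treated in \cite{KSV}, and the discrete analogue is the random walk with a barrier \cite{IM,HM}.

We work with the truncated mean and the integral of its reciprocal,
\begin{equation}\label{eq:mF}
m(x)=a+\int_{(0,x]}r\,\md,\qquad F(x)=\int_0^x\frac{{\rm d}y}{m(y)} .
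\end{equation}
Our main result is Theorem \ref{thm:main}. It shows first that every subordinator obeys a zero--one law: $\PP_x[\ti<\infty]$ equals $1$ for almost every $x$, or equals $0$ for almost every $x$. If $U$ is absolutely continuous, there are no exceptional $x$. Calling the first case \emph{absorption}, we then prove, with no regularity assumption, that
\begin{equation}\label{eq:sandwich}
\int_{0+}\frac{{\rm d}x}{m(x)}<\infty
\quad\Longrightarrow\quad\text{absorption}\quad\Longrightarrow\quad
\int_{0+}\frac{{\rm d}x}{m(x)\log(1/x)}<\infty .
\end{equation}
The first implication is an equivalence under a mild condition, which holds as soon as $m(2x)=O(m(x))$ at $0$. This decides the problem for every non-increasing L\'evy density, hence for every complete Bernstein function. For these densities we also determine the mean lifetime within a factor of two:
\[
\tfrac12F(x)\le\E_x[\ti]\le F(x).
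\]
By comparison, \eqref{eq:old} forces $m(x)\ge cx^{1-\varepsilon}$, and gives no information when it fails. For a L\'evy density $r^{-1}\log^p(1/r)$ near $0$, we find that absorption occurs exactly when $p>1$. The censored gamma subordinator never reaches $0$, and we compute the rate at which it approaches $0$.

One would like the first implication in \eqref{eq:sandwich} to be an equivalence for all subordinators and all starting points. Theorem \ref{thm:sharp} shows that this is false, and that Theorem \ref{thm:main} is optimal in three respects. The logarithm in \eqref{eq:sandwich} cannot be replaced by any function of smaller order. There are L\'evy measures $\mu\le\mu'$, with ${\rm d}\mu'/{\rm d}\mu\to1$ at $0$, such that $\mu$ gives absorption and $\mu'$ does not; so no test that depends only on the asymptotic equivalence class of $\mu$ can close the gap. Lastly, exceptional starting points do occur, which disproves the conjecture of \cite{CCR}.

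The bound $\E_x[\ti]\le F(x)$ is a continuous-time version of the estimate of Karp, Upfal and Wigderson \cite{KUW} for decreasing Markov chains. The main work lies in the converse and in the zero--one law. Both come from starting $X$ uniformly on an interval $(0,b)$, in which case its Green density turns out to be non-increasing and bounded by $1/m$.

Section \ref{sec:prelim} constructs the process and proves a flux identity. Section \ref{sec:ivp} solves the initial value problems (IVPs), Section \ref{sec:life} proves the main theorem, and Section \ref{sec:sharp} gives the counterexamples.

\section{Preliminary notation and definitions}\label{sec:prelim}
Throughout, $S$ is an unkilled subordinator with jumps $\Delta_t$, and either $a>0$ or $\mu$ is infinite. This excludes only compound Poisson processes, whose censored versions never reach $0$. We write
\[
\bar\mu(x)=\mu\big([x,\infty)\big),\qquad U({\rm d}y)=\int_0^\infty\PP[S_t\in{\rm d}y]\dd t .
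\]
The function $m$ is positive, non-decreasing and right-continuous. Hence $F(x)$ is finite for all $x>0$ or for none, and we simply write $F<\infty$ or $F=\infty$. ``Almost every'' (a.e.) refers to Lebesgue measure. We use the compensation formula for Poisson point processes \cite[Chapter O]{Ber}, and the inequality
\begin{equation}\label{eq:log}
\int_{(x,y]}\frac{{\rm d}M(r)}{M(r)}\le\log\frac{M(y)}{M(x)}
\end{equation}
for positive, non-decreasing, right-continuous $M$.

\subsection{The censored process}
Under $\PP_x$, put $X_0=x>0$ and $\tau_0=0$. If $X_{\tau_j}>0$, let
\[
\tau_{j+1}=\inf\{t>\tau_j:S_t-S_{\tau_j}\ge X_{\tau_j}\},\qquad X_t=X_{\tau_j}-(S_t-S_{\tau_j})\ \text{ on }[\tau_j,\tau_{j+1}),
\]
and let $X_{\tau_{j+1}}=X_{\tau_{j+1}-}$. If $X_{\tau_j}=0$, let $\tau_{j+1}=\tau_j$. The \emph{lifetime} is $\ti=\lim_j\tau_j$, and $X_t=0$ for $t\ge\ti$. This is a strong Markov process \cite[Section 2.1]{CCR}, and
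\[
X_t=x-at-\sum_{s\le t}\Delta_s\mathbf 1_{\{\Delta_s<X_{s-}\}},\qquad t<\ti .
\]

Almost surely $X_{\ti-}=0$. Indeed, suppose $X$ stayed above some $\varepsilon>0$ on $[0,\ti)$. All censored jumps would exceed $\varepsilon$, so $\ti=\infty$. The drift and all jumps of size at most $\varepsilon$ would be retained, and their total is infinite, a contradiction. Consequently the passage times $T_z=\inf\{t\ge0:X_t\le z\}$ satisfy $T_z<\ti$ for $z>0$, and $T_z\uparrow\ti$ as $z\downarrow0$.

\subsection{The censored derivative and two integral operators}
For general $\mu$ we use \eqref{eq:der} in integrated form.

\begin{definition}\label{def:sol}
Let $u$ be a bounded Borel function on $(0,L]$ with a limit $u(0+)$, and let $g\in L^1(0,L]$. We write $\D u=g$ if
\[
a\big(u(x)-u(0+)\big)+\int_0^x\big(u(x-y)-u(y)\big)\bar\mu(y)\dd y=\int_0^xg(y)\dd y\quad\text{for a.e. }x\in(0,L].
\]
\end{definition}

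In \cite{DTX,BLS} one has $a=0$ and $\D u=(\bar\mu*u)'-\bar\mu u$, so the solutions considered there are solutions in this sense. As in those papers, set
\[
Jg(x)=\int_{[0,x)}g(x-y)\,U({\rm d}y)=\E_x\Big[\int_0^{\tau_1}g(X_t)\dd t\Big],\qquad \K u=J[\bar\mu u].
\]
With the convention $u(0)=0$, the compensation formula gives $\K u(x)=\E_x[u(X_{\tau_1})]$. By the strong Markov property,
\begin{equation}\label{eq:K}
\K^ju(x)=\E_x\big[u(X_{\tau_j})\big],\qquad \K^jJg(x)=\E_x\Big[\int_{\tau_j}^{\tau_{j+1}}g(X_t)\dd t\Big].
\end{equation}

\subsection{A flux identity}
The next lemma expresses the fact that $X$ passes each level once. For Borel $h\ge0$, let
\[
\A h(y)=ah(y)+\int_{(0,y)}\int_{y-r}^yh(z)\dd z\,\md .
\]

\begin{lemma}\label{lem:flux}
For $x>0$, $\lambda\ge0$ and Borel $h\ge0$,
\begin{equation}\label{eq:flux}
\int_0^xh(z)\,\E_x\big[e^{-\lambda T_z}\big]\dd z=\E_x\Big[\int_0^{\ti}e^{-\lambda t}\A h(X_t)\dd t\Big].
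\end{equation}
In particular, for non-increasing $g\ge0$ and for $z>0$,
\begin{equation}\label{eq:upper}
\E_x\Big[\int_0^{\ti}g(X_t)\dd t\Big]\le\int_0^x\frac{g(y)}{m(y)}\dd y,\qquad \E_x[T_z]\le\frac x{m(z)} .
\end{equation}
\end{lemma}

\begin{proof}
The path decreases from $x$ to $0$, and its continuous part is $-at$. The change of variables formula gives
\[
\int_0^xh(z)e^{-\lambda T_z}\dd z=a\int_0^{\ti}e^{-\lambda t}h(X_t)\dd t+\sum_{t<\ti}e^{-\lambda t}\int_{X_t}^{X_{t-}}h(z)\dd z .
\]
The compensation formula turns this into \eqref{eq:flux}. If $h$ is non-increasing, then $\A h(y)\ge m(y-)h(y)$. Taking $\lambda=0$, first with $h(y)=g(y)/m(y-)$ and then with $h=1$, we obtain \eqref{eq:upper}.
\end{proof}

\section{Well-posedness of the censored IVPs}\label{sec:ivp}
In \cite{DTX,BLS} the series for the inverse of $\D$ is dominated by a geometric series. Lemma \ref{lem:flux} bounds its sum directly, which makes \eqref{eq:old} unnecessary.

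\begin{theorem}\label{thm:ivp}
Assume $F<\infty$, and let $L>0$ and $u_0\in\mathbb R$.
\begin{enumerate}[(i)]
\item Let $g$ be Borel with $|g|\le\bar g$, where $\bar g$ is non-increasing and $\bar g/m\in L^1(0,L]$. Then
\[
Ig(x):=\sum_{j=0}^\infty\K^jJg(x)=\E_x\Big[\int_0^{\ti}g(X_t)\dd t\Big]
\]
converges absolutely, and $|Ig(x)|\le\int_0^x\bar g(y)/m(y)\dd y$. Up to null sets, $u_0+Ig$ is the only solution of $\D u=g$, $u(0+)=u_0$.
\item For every $\lambda\in\mathbb R$, the series $\sum_{n\ge0}\lambda^nI^n1(x)$ converges uniformly on $(0,L]$ to $\E_x[e^{\lambda\ti}]$. Up to null sets, $u_0\E_x[e^{\lambda\ti}]$ is the only solution of $\D u=\lambda u$, $u(0+)=u_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The representation and the bound follow from \eqref{eq:K} and \eqref{eq:upper}. Constants solve the homogeneous equation, so we may take $u_0=0$.

Let $\eta=a\delta_0+\bar\mu(y)\dd y$, and let $\phi$ be the Laplace exponent of $S$. The Laplace transforms of $\eta$ and $U$ are $\phi(k)/k$ and $1/\phi(k)$, so $\eta*U$ is Lebesgue measure on $[0,\infty)$. When $u(0+)=0$, Definition \ref{def:sol} reads $\eta*u=1*(\bar\mu u+g)$. Convolving with $U$ in one direction and with $\eta$ in the other, we see that this is equivalent to
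\begin{equation}\label{eq:mild}
u=\K u+Jg\quad\text{a.e.}
\end{equation}
The function $Ig$ satisfies \eqref{eq:mild} and vanishes at $0+$. Conversely, $\K$ maps null functions to null functions, so \eqref{eq:mild} gives $u=\K^nu+\sum_{j<n}\K^jJg$ a.e. Since $X_{\tau_n}\to0$, we have $\K^nu\to0$ by \eqref{eq:K}. Hence $u=Ig$ a.e.

(ii) The Markov property gives Kac's formula $I^n1(x)=\E_x[\ti^n]/n!$. Let $q>0$, and choose $\varepsilon$ with $qF(\varepsilon)\le1/2$. For $y\le\varepsilon$ we have $I^n1(y)\le F(\varepsilon)^n$, and so $\E_y[e^{q\ti}]\le2$.

Let $S^\varepsilon$ be $S$ without its jumps larger than $\varepsilon$, and let $\phi_\varepsilon$ be its Laplace exponent. For $x\le L$ and $k>0$,
\[
\PP_x[T_\varepsilon>t]\le\PP[S^\varepsilon_t<L]\le e^{kL-t\phi_\varepsilon(k)} .
\]
As $\phi_\varepsilon$ is unbounded, the strong Markov property at $T_\varepsilon$ shows that $\sup_{x\le L}\E_x[e^{q\ti}]<\infty$. Since $q$ is arbitrary, the series converges uniformly. Its sum $u$ satisfies $u=1+\lambda Iu$, so $u_0u$ solves the IVP by (i). Again by (i), the difference $w$ of two solutions satisfies $w=\lambda Iw$ a.e. Thus $|w|\le\|w\|_\infty|\lambda|^nI^n1\to0$ a.e.
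\end{proof}

\begin{remark}\label{rmk:ivp}$ $
\begin{enumerate}[(i)]
\item Condition \eqref{eq:old} implies $F<\infty$. Let $\mathbf e$ be the time of the first jump of size at least $x$, and let $S'$ be $S$ without such jumps. By Markov's inequality,
\[
U\big([0,x)\big)\bar\mu(x)=\PP[S'_{\mathbf e}<x]\ge1-\frac{m(x)}{x\bar\mu(x)}
\]
whenever $\bar\mu(x)>0$. So \eqref{eq:old} gives $m(x)\ge cx\bar\mu(x)$ near $0$, for some $c>0$. The function $H(x)=a+\int_0^x\bar\mu$ equals $m(x)+x\bar\mu(x)$ a.e. Therefore $H$ is comparable to $m$ and $xH'\le H/(1+c)$ near $0$. It follows that $m(x)\ge c'x^{1/(1+c)}$ there.
\item In the stable case $1/m(x)$ is a multiple of $x^{\beta-1}$. Theorem \ref{thm:ivp} then admits data such as $x^{-\beta}\log^{-2}(1/x)$, whereas \cite[Theorem 3.2]{DTX} requires $g=O(x^{\alpha-\beta})$ for some $\alpha>0$.
\item The uniqueness argument does not use $F<\infty$ when $g=1$. Thus, if $\D u=1$ has a solution on $(0,L]$, then $\E_x[\ti]<\infty$ for a.e. $x\le L$.
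\end{enumerate}
\end{remark}

\section{Lifetime of the censored subordinator}\label{sec:life}
\subsection{The zero--one law and the integral test}
The regularity condition mentioned in the introduction is
\begin{equation}\label{eq:R}
\kappa:=\sup_{0<x<1}\ x\int_{(x,1]}\frac{\md}{m(r)}<\infty .\tag{R}
\end{equation}

\begin{theorem}\label{thm:main}
Let $S$ be any subordinator with positive drift or infinite L\'evy measure.
\begin{enumerate}[(i)]
\item Either $\PP_x[\ti<\infty]=1$ for a.e. $x>0$, in which case we say that $X$ is \emph{absorbed}, or $\PP_x[\ti<\infty]=0$ for a.e. $x>0$. If $U$ is absolutely continuous, the statement holds for every $x>0$.
\item If $F<\infty$, then for every $x>0$ we have $\E_x[\ti]\le F(x)$, and $\ti$ has finite exponential moments of all orders.
\item If $X$ is absorbed and \eqref{eq:R} holds, then $F<\infty$.
\item If $X$ is absorbed, then $\displaystyle\int_0^{1/2}\frac{{\rm d}x}{m(x)\log(1/x)}<\infty$.
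\end{enumerate}
\end{theorem}

Part (ii) is contained in Theorem \ref{thm:ivp}. The other parts are proved in Section \ref{sec:proof}, after three lemmata.

\begin{remark}\label{rmk:R}$ $
\begin{enumerate}[(i)]
\item Condition \eqref{eq:R} holds if $m(2x)=O(m(x))$ as $x\to0$. Indeed, \eqref{eq:log} gives $\int_{(x,2x]}\md/m(r)\le x^{-1}\log\big(m(2x)/m(x)\big)$, and we sum over dyadic intervals. This covers regularly varying $m$. It also covers L\'evy densities that are non-increasing near $0$, for which $m(2x)\le4m(x)$ when $x$ is small.
\item Condition \eqref{eq:R} also holds if $\mu$ is carried by a geometric progression, because $\mu(\{r\})/m(r)\le1/r$.
\item The measure $U$ is absolutely continuous if the absolutely continuous part of $\mu$ is infinite. In that case $S$ has independent compound Poisson summands of arbitrarily large rate whose jumps have a density.
\item Under \eqref{eq:R}, Remark \ref{rmk:ivp}-(iii) and Theorem \ref{thm:main} show that $\D u=1$ is solvable only if $F<\infty$. So the hypothesis of Theorem \ref{thm:ivp} is then necessary.
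\end{enumerate}
\end{remark}

\subsection{Uniformly distributed starting points}
We write $\PP^b=b^{-1}\int_0^b\PP_x\dd x$, and $\E^b$ for the corresponding expectation.

\begin{lemma}\label{lem:mono}
For $b,t>0$, the measure $\PP^b[X_t\in{\rm d}y,\ t<\ti]$ has a non-increasing, right-continuous density on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix a path of $S$ and use it for all starting points. For a finite set $C$ of jump times in $(0,t]$, let $S^C$ be the path with these jumps deleted. By induction on $j$ in the construction of $X$, a starting point $x$ has $t<\ti$, with $C$ as its set of censored times in $(0,t]$, if and only if
\begin{equation}\label{eq:C}
x>S^C_t\qquad\text{and}\qquad x\le S^C_s+\Delta_s\ \text{ for all }s\in C .
\end{equation}
In that case $X_t=x-S^C_t$. So the points $x\le b$ satisfying \eqref{eq:C} form an interval, which $x\mapsto X_t$ translates onto an interval $(0,z_C]$, possibly empty. There are countably many sets $C$. The density is therefore $y\mapsto b^{-1}\E\big[\#\{C:z_C>y\}\big]$, which has the stated properties.
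\end{proof}

The proof exhibits a fragmentation of $(0,b)$, in which absorption corresponds to loss of mass to dust. Integral criteria for loss of mass in other fragmentation models can be found in \cite{Haas}.

By Lemma \ref{lem:mono}, for each $\lambda\ge0$ there is a non-increasing, right-continuous function $v_\lambda$, depending on $b$ and vanishing on $[b,\infty)$, such that
\[
\E^b\Big[\int_0^{\ti}e^{-\lambda t}g(X_t)\dd t\Big]=\int_0^bg(y)v_\lambda(y)\dd y\quad\text{for all Borel }g\ge0 .
\]
Below, $e^{-\lambda\ti}$ is read as $1$ when $\lambda=0$.

\begin{lemma}\label{lem:green}
For all $b,z,\rho>0$ and $\lambda\ge0$,
\begin{gather}
v_\lambda(z)\le1/m(z),\label{eq:vup}\\
\E^b\big[e^{-\lambda\ti}\big]-\frac zb\le v_\lambda(z)m(\rho)+z\int_{(\rho,\infty)}v_\lambda(r)\,\md,\label{eq:vlow}\\
\E^b\big[e^{-\lambda T_z};\,X_{T_z}\in{\rm d}y\big]\ge v_\lambda(2z)\,\mu\big((z-y,z]\big)\dd y\quad\text{on }(0,z).\label{eq:over}
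\end{gather}
\end{lemma}

\begin{proof}
Average \eqref{eq:flux} over $x\in(0,b)$ and apply Tonelli's theorem. Since $h$ is arbitrary, for a.e. $z\in(0,b)$ we have
\begin{equation}\label{eq:level}
\E^b\big[e^{-\lambda T_z};\,X_0>z\big]=av_\lambda(z)+\int_{(0,\infty)}\int_{\max\{z,r\}}^{z+r}v_\lambda(y)\dd y\,\md .
\end{equation}
The right-hand side is at least $v_\lambda(2z)m(z)$, so $v_\lambda$ is finite. The inner integral is at most $rv_\lambda(z)$, and also at most $zv_\lambda(r)$. Using the first bound for $r\le\rho$ and the second for $r>\rho$, we get \eqref{eq:vlow} for a.e. $z<b$. It extends to all $z<b$ by right-continuity, and is trivial for $z\ge b$.

It suffices to prove \eqref{eq:vup} for $v=v_0$. Dividing \eqref{eq:level} by $z$ gives
\begin{equation}\label{eq:divided}
\frac1z-\frac1b=\frac{av(z)}z+\int_{(0,\infty)}\psi_r(z)\,\md,\qquad \psi_r(z)=\frac1z\int_{\max\{z,r\}}^{z+r}v(y)\dd y .
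\end{equation}
For $z\le r$, $\psi_r(z)$ is the mean of $v$ over $(r,r+z)$, so it is non-increasing in $z$. On $[r,\infty)$ the function $\psi_r$ is locally absolutely continuous, and a.e.
\[
-z^2\psi_r'(z)=\int_z^{z+r}v(y)\dd y+z\big(v(z)-v(z+r)\big)\ge rv(z+r)+r\big(v(z)-v(z+r)\big)=rv(z).
\]
Also $v(z_1)/z_1-v(z_2)/z_2\ge\int_{z_1}^{z_2}v(z)z^{-2}\dd z$ for $z_1<z_2$. Subtracting \eqref{eq:divided} at two points $z_1<z_2$ where it holds, we obtain
\[
\int_{z_1}^{z_2}\frac{{\rm d}z}{z^2}\ge\int_{z_1}^{z_2}v(z)m(z)\frac{{\rm d}z}{z^2} .
\]
Hence $vm\le1$ a.e., and everywhere by right-continuity.

For \eqref{eq:over}, we count only passages below $z$ made by a jump of size $r\le z$. By the compensation formula, these contribute the density $\int_{(z-y,z]}v_\lambda(y+r)\,\md$. Here $y+r\le2z$, so \eqref{eq:over} follows.
\end{proof}

Even when \eqref{eq:R} fails, there are arbitrarily small levels at which the process partly forgets its starting point.

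\begin{lemma}\label{lem:good}
Let $a=0$. There are levels $z_k\to0$, probability measures $\nu_k$ on $(0,z_k)$, and constants $c(\theta)>0$ for $0<\theta\le1$, with the following property. If $b>0$ and $\lambda\ge0$ satisfy $\E^b[e^{-\lambda\ti}]\ge\theta$, then for all large $k$,
\[
\E^b\big[e^{-\lambda T_{z_k}};\,X_{T_{z_k}}\in{\rm d}y\big]\ge c(\theta)\,\nu_k({\rm d}y).
\]
\end{lemma}

\begin{proof}
The function $m(r)/r^2$ is upper semicontinuous and vanishes at infinity. It is unbounded near $0$, since otherwise $\mu((r/2,r])=O(r)$ and $\mu$ would be finite. Let $z_k$ maximise it over $[1/k,\infty)$. Then $z_k\to0$, and
\[
m(r)\le(r/z_k)^2\,m(z_k)\quad\text{for all }r\ge z_k .
\]
For $K\ge1$, Tonelli's theorem and \eqref{eq:log} give
\[
\int_{(Kz_k,\infty)}\frac{\md}{m(r)}=\int_{Kz_k}^\infty\int_{(Kz_k,s]}\frac{{\rm d}m(r)}{m(r)}\,\frac{{\rm d}s}{s^2}\le\int_{Kz_k}^\infty\frac{2\log(s/z_k)}{s^2}\dd s=\frac{2(1+\log K)}{Kz_k} .
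\]
Apply \eqref{eq:vlow} with $z=2z_k$ and $\rho=Kz_k$, and bound the integral there using \eqref{eq:vup}. This yields
\[
\theta-\frac{2z_k}b\le K^2v_\lambda(2z_k)m(z_k)+\frac{4(1+\log K)}K .
\]
Choose $K$, depending only on $\theta$, so that the last term is at most $\theta/4$. Then $v_\lambda(2z_k)m(z_k)\ge c(\theta):=\theta/(2K^2)$ for large $k$. The claim follows from \eqref{eq:over} with $\nu_k({\rm d}y)=\mu((z_k-y,z_k])\dd y/m(z_k)$. This measure has mass $1$ because $a=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Put $f(x)=\PP_x[\ti<\infty]$. If $a>0$, then $F<\infty$ and $f=1$. So let $a=0$, and suppose that $f$ does not vanish a.e. Then $\theta:=\E^{b_0}[e^{-\ti}]>0$ for some $b_0$. Lemma \ref{lem:good} with $\lambda=1$ and the strong Markov property give
\[
c(\theta)\int(1-f)\dd\nu_k\le\E^{b_0}\big[e^{-T_{z_k}};\,\ti=\infty\big]\longrightarrow0 .
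\]
Thus $\int f\dd\nu_k\to1$. Lemma \ref{lem:good} with $\lambda=0$ now shows that $\PP^b[\ti<\infty]\ge c(1)$ for every $b>0$.

A non-increasing density is a mixture of uniform densities on intervals $(0,b')$. By Lemma \ref{lem:mono} and the Markov property at time $t$, it follows that
\[
\PP^b[t<\ti<\infty]\ge c(1)\,\PP^b[t<\ti]\ge c(1)\,\PP^b[\ti=\infty].
\]
Letting $t\to\infty$ gives $\PP^b[\ti=\infty]=0$ for every $b$. Hence $f=1$ a.e.

Now suppose that $U$ is absolutely continuous and that $f=\iota$ a.e., where $\iota\in\{0,1\}$. Let $\mathbf e$ be an independent exponential time of rate $q$. The law of $S_{\mathbf e}$ is dominated by $qU$, and $X_{\mathbf e}=x-S_{\mathbf e}$ on $\{S_{\mathbf e}<x\}$. The Markov property at $\mathbf e$ gives $|f(x)-\iota|\le\PP[S_{\mathbf e}\ge x]$ for every $x>0$. The right-hand side tends to $0$ as $q\to\infty$.

(iii) Take $b=\lambda=1$ and $\theta=\E^1[e^{-\ti}]>0$. By its definition, $v_1$ has integral at most $1$. Choose $K\ge1$ with $\kappa/K\le\theta/4$, and put $\rho=Kz$ in \eqref{eq:vlow}. By \eqref{eq:vup} and \eqref{eq:R}, we get $v_1(z)\ge\theta/(2m(Kz))$ for small $z$. Hence $F<\infty$.

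(iv) Keep the same $b$, $\lambda$ and $\theta$. Since $v_1$ is non-increasing with integral at most $1$, we have $rv_1(r)\le1$. Together with \eqref{eq:vup}, this gives $v_1(r)\le2/(m(r)+r)$. For small $\rho$, \eqref{eq:log} then yields
\[
\int_{(\rho,\infty)}v_1(r)\,\md\le\frac2\rho\int_{(\rho,1]}\frac{{\rm d}m(r)}{m(r)+\rho}\le\frac2\rho\log\frac{m(1)+\rho}\rho\le\frac3\rho\log\frac1\rho .
\]
Put $z(\rho)=\theta\rho/(12\log(1/\rho))$. By \eqref{eq:vlow}, $v_1(z(\rho))\ge\theta/(2m(\rho))$ for small $\rho$. Since $z'(\rho)\ge\theta/(12\log(1/\rho))$, the claim follows from the integrability of $v_1$.
\end{proof}

Without any regularity, $F<\infty$ is exactly the condition for absorption to survive small distortions of the jump sizes.

\begin{corollary}
Fix $\varepsilon>0$. Then $F<\infty$ if and only if, for every Borel map $\vartheta$ with $r\le\vartheta(r)\le(1+\varepsilon)r$, the censored process with drift $a$ and jumps $\vartheta(\Delta_t)$ is absorbed.
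\end{corollary}

\begin{proof}
The new truncated mean lies between $m(x/(1+\varepsilon))$ and $(1+\varepsilon)m(x)$, so the finiteness of $F$ is unaffected. One direction is now Theorem \ref{thm:main}-(ii). For the other, round each jump up to an integer power of $1+\varepsilon$, and apply Remark \ref{rmk:R}-(ii) and Theorem \ref{thm:main}-(iii).
\end{proof}

\subsection{Non-increasing L\'evy densities}
\begin{proposition}\label{prop:two}
If $\mu$ has a non-increasing density on $(0,x]$, then
\[
\frac12\Big(F(x)+\frac x{m(x)}\Big)\le\E_x[\ti]\le F(x).
\]
\end{proposition}

\begin{proof}
If $F=\infty$, then $\ti=\infty$ almost surely, by Theorem \ref{thm:main} and Remark \ref{rmk:R}. So let $F<\infty$; only the lower bound needs proof. On $(0,x]$, let $n$ be the density, and set
\[
Q(z)=\frac{z^2}{m(z)},\qquad h(z)=\frac1{m(z)}-\frac{z^2n(z)}{2m(z)^2} .
\]
As $m(z)\ge z^2n(z)/2$, we have $0\le h\le1/m$. Moreover $Q'=2zh$ and $2h=1/m+(z/m)'$ a.e. Since $z/m(z)\le F(z)\to0$ as $z\to0$, the integral $\int_0^xh$ equals the claimed lower bound. By \eqref{eq:flux}, it remains to show that $\A h\le1$ on $(0,x]$.

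Fix $y\le x$. The function $p(z)=\mu((y-z,y))/z$ is non-decreasing on $(0,y)$. Also $Q(y)-Q(z)\le(y^2-z^2)/m(y)$. Comparing tails, we get $\int_0^yp\dd Q\le\int_0^y2zp(z)\dd z/m(y)$. Hence
\[
\A h(y)=ah(y)+\frac12\int_0^yp\dd Q\le\frac1{m(y)}\Big(a+\int_0^y\mu\big((y-z,y)\big)\dd z\Big)=1 .\qedhere
\]
\end{proof}

\begin{example}
Let $a=0$ and $\md=r^{-1}\log^p(1/r)\dd r$ near $0$, with $p\ge-1$. Then $m(x)\sim x\log^p(1/x)$, so \eqref{eq:old} fails for every $p$. From every starting point, the lifetime is almost surely finite if $p>1$ and almost surely infinite if $p\le1$.
\end{example}

\begin{proposition}
For the gamma subordinator, with $a=0$ and $\md=r^{-1}e^{-r}\dd r$, we have for every $x>0$, $\PP_x$-almost surely,
\[
\ti=\infty,\qquad\log X_t\sim-\frac{\pi^2}6t,\qquad\tau_j\sim\frac2\pi\sqrt{3j},\qquad\log X_{\tau_j}\sim-\pi\sqrt{j/3} .
\]
\end{proposition}

\begin{proof}
Here $m(x)=1-e^{-x}$, so $\ti=\infty$ by Theorem \ref{thm:main} and Remark \ref{rmk:R}. Put $c_k(y)=\int_0^1|\log(1-s)|^ke^{-ys}s^{-1}\dd s$. The process $\log(x/X_t)-\int_0^tc_1(X_s)\dd s$ is a martingale with predictable quadratic variation $\int_0^tc_2(X_s)\dd s\le c_2(0)t$. It is therefore $o(t)$ almost surely. Since $X_t\to0$ and $c_1(0)=\pi^2/6$, the second claim follows.

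The number of censored jumps up to time $t$ has compensator $\int_0^t\bar\mu(X_s)\dd s$. As $\bar\mu(y)\sim\log(1/y)$ at $0$, this compensator is asymptotic to $\pi^2t^2/12$. The strong law for counting processes gives $j\sim\pi^2\tau_j^2/12$, which proves the last two claims.
\end{proof}

The rates $2\sqrt{j/3}$ and $-\sqrt{3j}$ fitted to simulations in \cite[Remark 4.4]{DTX} are these formulas with $\pi$ replaced by $3$.

\section{Optimality of the test}\label{sec:sharp}
All subordinators in this section are driftless.

\begin{theorem}\label{thm:sharp}$ $
\begin{enumerate}[(i)]
\item Let $\ell>0$ be a Borel function with $\ell(x)=o(\log(1/x))$ as $x\to0$. There is a L\'evy measure such that $\PP_x[\ti<\infty]=1$ for all $x>0$, although
\[
\int_{0+}\frac{{\rm d}x}{m(x)\ell(x)}=\infty .
\]
\item There are L\'evy measures $\mu$ and $\mu'=\chi\mu$, with $\chi\ge1$ and $\chi(r)\to1$ as $r\to0$, such that from every starting point the lifetime is almost surely finite for $\mu$ and almost surely infinite for $\mu'$.
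\item There is a L\'evy measure satisfying \eqref{eq:R} such that $\PP_x[\ti<\infty]=0$ for a.e. $x$, while $\PP_{x_0}[\ti=1]>0$ for some $x_0>0$.
\end{enumerate}
\end{theorem}

For (i) and (ii) we embed finite random walks with a barrier in $X$, at widely separated scales.

\begin{definition}
A \emph{block} consists of an integer $N\ge2$ and weights $p_1,\dots,p_{N-1}\in[0,1]$, not all zero. Let $A=\min\{j:p_j>0\}$. The \emph{walk} of the block starts uniformly on $\{0,\dots,N-1\}$. From a state $k\ge A$ it subtracts an integer $j\le k$, chosen with probability proportional to $p_j$. It stops at the first state below $A$, which we call the \emph{remainder} $R$.
\end{definition}

For each $n\ge1$ take a block $(N_n,p_n)$ with $N_n\ge4^n$ and remainder $R_n$. Let $\gamma_n\in(0,1]$ be a lower bound for its non-zero weights. Put $h_0=1$ and
\[
h_n=8^{-n}\gamma_nN_n^{-4}h_{n-1}^2,\qquad b_n=N_nh_n,\qquad s_n=4^{n-1}h_{n-1} .
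\]
Define $\mu=\sum_{n\ge1}\mu_n$, where
\begin{equation}\label{eq:glue}
\mu_n=\frac{s_n}{b_n}\Big(\delta_{b_n}+\frac{2^{-n}}{N_n}\sum_{j<N_n}p_{n,j}\,\delta_{jh_n}\Big)+\frac1{h_n}\mathbf 1_{(b_n-h_n,\,b_n)}(r)\dd r .
\end{equation}
The measure $\mu_n$ is carried by $[h_n,b_n]$, and
\begin{equation}\label{eq:scales}
s_{n+1}\le b_n\le8^{-n}h_{n-1}^2\le8^{-n}s_n .
\end{equation}
So the first moment of $\mu_n$ lies between $s_n$ and $(1+2^{-n}+8^{-n})s_n$. Summing, we see that $\mu$ is a L\'evy measure with first moment at most $2$, and that
\begin{equation}\label{eq:mb}
s_n\le m(b_n)\le2s_n,\qquad m(b_n)=\big(1+O(2^{-n})\big)s_n .
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:glue}
Let $\mu$ be given by \eqref{eq:glue}.
\begin{enumerate}[(i)]
\item If $\sum_n\PP[R_n\ne0]<\infty$, then $\PP_x[\ti<\infty]=1$ for every $x>0$.
\item If $\PP[R_n<8^n]\to0$, then $\PP_x[\ti<\infty]=0$ for every $x>0$.
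\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}-(i)]
We choose the blocks inductively. For block $n$, take a large integer $A\ge2^n$, and let $N=2^nA$. Put $p_j=2^{-n(N-j)}$ for $A\le j<N$, $p_j=0$ for $j<A$, and $\gamma_n=2^{-nN}$. With probability $1-2^{-n}$ the walk starts at some $k\ge A$. It then subtracts $k$ itself with probability at least $1-2^{-n}$. Thus $\PP[R_n\ne0]\le2^{1-n}$, and Lemma \ref{lem:glue}-(i) applies.

With the earlier blocks fixed, let $A\to\infty$. Then $\log(1/h_n)\le nN$ eventually, and $\varepsilon:=\sup_{x<b_n}\ell(x)/\log(1/x)$ tends to $0$. On $(h_n,Ah_n)$ we have $\ell\le\varepsilon nN$, and $m=m(b_{n+1})\le2\cdot4^nh_n$ by \eqref{eq:mb}. Hence
\[
\int_{h_n}^{Ah_n}\frac{{\rm d}x}{m(x)\ell(x)}\ge\frac{A-1}{2\cdot4^n\varepsilon nN}\ge\frac1{4\varepsilon n8^n} .
\]
We choose $A$ so large that this is at least $1$, and sum over $n$.
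\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}-(ii)]
Fix $n$ and put $\varepsilon=2^{-n}$. We construct two blocks with the same $N\ge4^n$, and with weights $p\le p'\le(1+\varepsilon)p$, whose remainders satisfy
\begin{equation}\label{eq:goal}
\PP[R\ne0]\le4\varepsilon,\qquad\PP[R'<8^n]\le4\varepsilon .
\end{equation}
Using the same $\gamma_n$ for both, we get $\mu_n\le\mu_n'\le(1+2^{-n})\mu_n$. Lemma \ref{lem:glue} then completes the proof. The walk will toss many coins whose bias depends on the weights, and its position will record the outcomes.

Consider two coins that show $1$ with probabilities
\[
q=\frac14,\qquad q'=\frac{1+\varepsilon}{2(2+\varepsilon)}>q .
\]
By the law of large numbers, there are $M\ge1$ and $G\subset\{0,1\}^M$ such that $M$ independent tosses fall in $G$ with probability at least $1-\varepsilon$ for the first coin, and at most $\varepsilon$ for the second. Fix an even integer $B\ge16^n(M+1)$.

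To the binary words $\alpha$ of length less than $M$, assign distinct numbers $w_\alpha\in\{B^4,B^6,B^8,\dots\}$, giving smaller numbers to longer words. For words of length $M$, put $w_\alpha=1$ if $\alpha\in G$, and $w_\alpha=B$ otherwise. Let $N=B^2w_\emptyset$, and define the intervals of integers
\[
D_\emptyset=[N/B,N),\qquad D_{\alpha0}=[w_\alpha/B,w_\alpha),\qquad D_{\alpha1}=[w_\alpha,2w_\alpha)\qquad(|\alpha|<M).
\]
These intervals are disjoint and lie in $[B^3,N)$. The endpoints of each $D_\alpha$ are multiples of $2w_\alpha$.

The support of $p$ consists of the multiples of $w_\alpha$ in $D_\alpha$, for all $|\alpha|\le M$. Divide these points into groups: pairs $\{2iw_\alpha,(2i+1)w_\alpha\}$ if $|\alpha|<M$, and singletons if $|\alpha|=M$. Give each point of the $l$-th highest group the weight $K^{-l}$, where $K\ge2$. To obtain $p'$, multiply the weight of the lower point of every pair by $1+\varepsilon$.

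As $K\to\infty$, each of the two walks converges in law to a limit walk. From a state $k$, the limit walk uses only the highest group that has a point in $[1,k]$. Suppose its state is uniform on $D_\alpha$, with $|\alpha|<M$. Write $w=w_\alpha$ and $k=2iw+r$, so that $r$ is uniform on the integers of $[0,2w)$. If $r<w$, the walk moves to $r$. If $r\ge w$, it moves to $r$ with probability $2q$ (or $2q'$ for $p'$), and to $r-w$ otherwise. So with probability $q$ (or $q'$) the new state is uniform on $D_{\alpha1}$. Otherwise it is uniform on $[0,w)$, of which $D_{\alpha0}$ is a proportion $1-1/B$.

The initial state lies in $D_\emptyset$ with probability $1-1/B$. Up to an error $(M+1)/B\le\varepsilon$ in total variation, the state after $M$ steps is therefore uniform on $D_\alpha$, where $\alpha$ consists of $M$ independent tosses of the relevant coin. One more step makes it uniform on $[0,w_\alpha)$, and there the walk stops. The remainder is $0$ if $\alpha\in G$, and uniform on $[0,B)$ otherwise. Since $8^n/B\le\varepsilon$, the limit walks satisfy \eqref{eq:goal} with $3\varepsilon$ in place of $4\varepsilon$. Hence \eqref{eq:goal} holds for large $K$.
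\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}-(iii)]
Let $r_n=8^{-n(n+1)}$ and $\mu=\sum_{n\ge1}16^n\delta_{r_n}$. Since $16^ir_i=4^{-i}r_{i-1}$, we have
\begin{equation}\label{eq:lac}
\sum_{i>n}16^ir_i<r_n .
\end{equation}
Thus $m<r_n$ on $(r_n/2,r_n)$, and $F=\infty$. Condition \eqref{eq:R} holds by Remark \ref{rmk:R}-(ii). By Theorem \ref{thm:main}, $\PP_x[\ti<\infty]=0$ for a.e. $x$.

Put $k_n=16^n-8^n$ and $x_0=\sum_nk_nr_n$. Let $\sigma_n$ be the time of the $k_n$-th jump of size $r_n$. These times are independent, with means $1-2^{-n}$ and variances at most $16^{-n}$. Each event $\{|\sigma_n-1+2^{-n}|<2^{-n-2}\}$ has positive probability, and its complement has probability at most $4^{2-n}$ by Chebyshev's inequality. So all these events occur together with positive probability. In that case $\sigma_n$ increases strictly to $1$.

On this event, let $Y$ be the path that starts at $x_0$ and subtracts only the first $k_n$ jumps of size $r_n$, for each $n$. Then $Y>0$ on $[0,1)$ and $Y_{1-}=0$. Only finitely many jumps are omitted before any time $t<1$. By \eqref{eq:lac}, each omitted jump exceeds the current value of $Y$. The criterion \eqref{eq:C} shows that $X=Y$ on $[0,1)$, so $\ti=1$.
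\end{proof}

\begin{remark}
For negatives of subordinators, the conjecture of \cite{CCR} is thus true for almost every starting point, true as stated when $U$ is absolutely continuous, and false in general. In the last example $m$ is not doubling. We do not know whether exceptional starting points can occur when $m$ is doubling and $U$ has a singular part.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:glue}}\label{app}
The absolutely continuous part of $\mu$ is infinite. By Theorem \ref{thm:main}-(i) and Remark \ref{rmk:R}-(iii), it suffices to work under $\PP^1$. Let $\zeta_n=T_{b_{n+1}}-T_{b_n}$, so that $\ti=T_{b_1}+\sum_n\zeta_n$. All implied constants below are absolute.

\smallskip
\noindent\emph{Step 1: the process enters $(0,b_n)$ almost uniformly.}
The part of $\mu$ above $b_n$ is carried by $[h_{n-1},\infty)$, so its mass is at most $2/h_{n-1}$. There $v_0\le1/s_n\le1/h_{n-1}$, by \eqref{eq:vup} and \eqref{eq:mb}. Apply \eqref{eq:vlow} with $\lambda=0$, $z=2b_n$ and $\rho=b_n$. By \eqref{eq:scales},
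\[
v_0(2b_n)\,m(b_n)\ge1-2b_n-4b_n/h_{n-1}^2=1-O(8^{-n}).
\]
Since $\mu(\{b_n\})=s_n/b_n$, \eqref{eq:over} and \eqref{eq:mb} give
\[
\PP^1\big[X_{T_{b_n}}\in{\rm d}y\big]\ge\big(1-O(2^{-n})\big)\,b_n^{-1}\dd y\quad\text{on }(0,b_n).
\]
So, at a cost $O(2^{-n})$ in total variation, we may compute the law of $\zeta_n$ by starting $X$ at $(k_0+\xi)h_n$. Here $k_0$ and $\xi$ are independent, and uniform on $\{0,\dots,N_n-1\}$ and $(0,1)$ respectively.

\smallskip
\noindent\emph{Step 2: it then follows the walk of block $n$.}
Starting from $k_0$, let $k_t$ decrease by $j$ whenever $S$ has a jump of size $jh_n$ with $j\le k_{t-}$. This is the walk of block $n$, run in continuous time. Let $\sigma$ be the time at which it stops. It makes at most $N_n$ steps, each at rate at least
\[
\frac{2^{-n}s_n\gamma_n}{N_n^2h_n}\ge4^nN_n^2 .
\]
Hence $\E[\sigma]\le4^{-n}/N_n$. Let $W$ be the sum of the jumps coming from $\sum_{i>n}\mu_i$ during $[0,\sigma]$. These jumps are independent of $\sigma$, so
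\[
\E[W]=m(b_{n+1})\,\E[\sigma]\le2h_n/N_n\le2\cdot4^{-n}h_n .
\]
With probability $1-O(2^{-n})$, we therefore have $\sigma\le2^{-n}$ and $W<2^{-n}h_n<\xi h_n$, and the absolutely continuous part of $\mu_n$, which has mass $1$, produces no jump in $[0,\sigma]$.

Jumps from earlier blocks exceed $b_n$ and are censored. On the event just described, $X_t$ stays in $(k_th_n,(k_t+1)h_n)$ for $t\le\sigma$, and accepts a jump $jh_n$ exactly when $j\le k_{t-}$. Consequently
\[
R_nh_n<X_\sigma<(R_n+1)h_n .
\]

\smallskip
\noindent\emph{Step 3: the remainder determines the time spent.}
From a point below $h_n$, the mean time to reach $(0,b_{n+1}]$ is at most $h_n/m(b_{n+1})\le4^{-n}$, by \eqref{eq:upper} and \eqref{eq:mb}. The strong Markov property at $\sigma$ and Markov's inequality give
\[
\PP^1\big[\zeta_n>2^{1-n}\big]\le\PP[R_n\ne0]+O(2^{-n}).
\]
Part (i) follows from the Borel--Cantelli lemma.

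Now let $A_n=\min\{j:p_{n,j}>0\}$. If $R_n\ge8^n$, then on the event of Step 2 we have $8^nh_n<X_\sigma<A_nh_n$. From such a point only jumps from later blocks can be accepted. Their mean total in one unit of time is at most $2\cdot4^nh_n$, while the distance to $b_{n+1}$ exceeds $(8^n-1)h_n$. By Markov's inequality,
\[
\PP^1[\zeta_n<1]\le\PP[R_n<8^n]+O(2^{-n}).
\]
Since $\zeta_n\to0$ on $\{\ti<\infty\}$, Fatou's lemma gives part (ii). \qed

\end{document}
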